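\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\head}[1]{\par\smallskip\noindent\textsf{\textbf{#1}}\hspace{0.5em}}

\title{Presorted Proximity Structures in Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Real RAM, quadtrees, Delaunay triangulations, Voronoi diagrams and Euclidean minimum spanning trees of $n$ planar points take $\Theta(n\log n)$ time to construct. Van der Hoog, Rotenberg, Spalding-Jamieson and Wulf recently showed that expected time $O(n\sqrt{\log n})$ suffices if the points arrive sorted along both axes. They asked whether their algorithm can be derandomised, whether it can be made faster, and whether it extends to higher dimensions.

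We answer all three questions with an optimal bound. For every fixed $d$, a compressed quadtree of $n$ points in $\R^d$ that are sorted along each axis can be built deterministically in $O(n)$ time. The algorithm never rounds a real number and uses only integers of $O(\log n)$ bits. Deterministic linear time follows for the planar structures above, and for well-separated pair decompositions and nearest-neighbour graphs in every fixed dimension.
\end{abstract}

\section{Introduction}

The $\Omega(n\log n)$ lower bounds for many geometric structures come from the fact that these structures can be used to sort. It is therefore natural to ask how much work remains once the input has been sorted. For the planar convex hull, one sorted order leaves only linear work~\cite{Andrew}. For the Voronoi diagram, the question goes back to Aggarwal, Guibas, Saxe and Shor~\cite{AGSS}. Djidjev and Lingas~\cite{DL} proved that one sorted order does not help. For two orders they obtained a linear bound, which holds for decision trees that may depend on the permutation between the orders (see the discussion in~\cite{HRSW}). Chew and Fortune~\cite{CF} gave an $O(n\log\log n)$-time algorithm from two orders for distance functions with a triangular unit ball.

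The Euclidean case was first brought below $n\log n$ by van der Hoog, Rotenberg, Spalding-Jamieson and Wulf~\cite{HRSW}. They construct a compressed quadtree from two sorted orders in expected $O(n\sqrt{\log n})$ time, which is, to our knowledge, the best previous bound. Their algorithm simulates a linear-depth decision tree of Buchin and Mulzer~\cite{BM} by means of random skip lists and the range successor structure of Belazzougui and Puglisi~\cite{BP}. They leave three problems open: to remove the randomness, to improve the running time, and to handle more than two dimensions. All three are contained in the following question.

\begin{quote}
Can the quadtree of a point set that is sorted along every axis be constructed in deterministic linear time?
\end{quote}

\head{Equivalence.}
L\"offler and Mulzer~\cite{LM} turn a compressed quadtree of a planar point set into its Euclidean minimum spanning tree (EMST) and its Delaunay triangulation in deterministic linear time. The Voronoi diagram follows by duality. As in~\cite{HRSW}, we call these \emph{proximity structures}; a positive answer for quadtrees is a positive answer for all of them. Appendix~\ref{app:related} covers other related work.

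\head{Contribution and results.}
We show that the answer is yes in every fixed dimension (Theorem~\ref{thm:main}). We use the same model as~\cite{HRSW}, and in the plane we construct the same tree. The coordinates are arbitrary reals and the spread is unrestricted. Any $d$ fixed linearly independent directions may replace the axes (Theorem~\ref{thm:directions}). Table~\ref{tab:results} lists the consequences, together with a separate and simpler improvement for KD-trees.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Problem} & \textbf{\cite{HRSW}, expected, $d=2$} & \textbf{Here, deterministic} & \textbf{Reference}\\
\midrule
Compressed quadtree & $O(n\sqrt{\log n})$ & $O(n)$, any fixed $d$ & Theorem~\ref{thm:main}\\
Delaunay, Voronoi, EMST & $O(n\sqrt{\log n})$ & $O(n)$, $d=2$ & Corollary~\ref{cor:planar}\\
Well-separated pairs, NN-graph & $O(n\sqrt{\log n})$ & $O(n)$, any fixed $d$ & Corollary~\ref{cor:wspd}\\
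KD-tree & $O(n\sqrt{\log n})$ & $O(n\log\log n)$, any fixed $d$ & Theorem~\ref{thm:kd}\\
\bottomrule
\end{tabular}
\caption{Construction times for points that are sorted along every axis.}
\label{tab:results}
\end{table}

\head{Techniques.}
We do not use range searching. In Section~\ref{sec:cuts} we reduce the problem to sorting the points in a \emph{cut order}, an analogue of the Morton order that needs no grid. In Section~\ref{sec:sort} we sort in this order, by four linear-time reductions to ever smaller groups. The main step assigns to every point, in amortised constant time, a place in the hierarchy at which its cell changes from crowded to sparse. Binary search would take $\Theta(\log\log n)$ rounds for this. In Section~\ref{sec:search} we do it with $O(d)$ radix sorts. The idea is to guess how the scales of the $d$ coordinates interleave, using the sketches of Fredman and Willard's fusion trees~\cite{FW}. The guess may be wrong, but every wrong guess lets us eliminate one axis.

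\section{Preliminaries}
\label{sec:prelim}

The dimension $d\ge2$ is a constant, on which hidden constants may depend. We write $[m]=\{1,\dots,m\}$ and take logarithms to base $2$. The input $P\subset\R^d$ consists of $n$ distinct points, and we may assume that $n$ exceeds a suitable constant.

\head{Presorting.}
A \emph{$d$-presorting} of $P$ consists of $d$ arrays, of which the $k$th holds $P$ sorted by $k$th coordinate with ties in any order, and of the permutations between these arrays. Thus every point knows its \emph{rank} in $\{0,\dots,n-1\}$ on every axis. For $d=2$ this is the input $(A_x,A_y,\pi)$ of~\cite{HRSW}.

\head{The Real RAM.}
We work on the Real RAM~\cite{PS} as specified in~\cite{HRSW}. Arithmetic and comparisons take unit time. Only integer cells can be used as addresses, reals cannot be converted to integers, and there is no floor function or integer division. All our integers have $O(\log n)$ bits. We use three standard tools.

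\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item \emph{Tables.} A function of at most $\frac34\log n$ bits that is computable in polylogarithmic time can be tabulated in $O(n)$ time. We store an integer as $O(1)$ digits of $\lfloor\frac14\log n\rfloor$ bits; the digits of all numbers up to $n$ are found by counting. Tables on pairs of digits then give shifts, concatenations and longest common prefixes in constant time (compare~\cite[Section~5]{HRSW}).
\item \emph{Radix sort.} We can sort $O(n)$ records with keys of $O(\log n)$ bits in $O(n)$ time. In particular, given sets of such integers of total size $O(n)$, we can answer in $O(n)$ time a batch of $O(n)$ \emph{rank queries} ``how many elements of set $i$ are smaller than $\theta$?'': sort the elements together with the queries, and scan.
\item \emph{Range minima.} Given an array of $m$ comparable elements, we can build in $O(m)$ time its Cartesian tree and a structure that finds the position of the minimum of any subarray in constant time~\cite{GBT,BFC}.
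\end{enumerate}

\head{Compressed quadtrees.}
Boxes and cubes are axis-parallel, and $|B|$ is the side length of a cube $B$. A cube is split into $2^d$ subcubes by its $d$ middle hyperplanes. A point on a splitting hyperplane goes to the upper side.

\begin{definition}
\label{def:quadtree}
Fix a constant $a\ge2$. For a finite set $Q$ in a cube $B$, the tree $T_a(B,Q)$ has root $B$. The root is a leaf if $|Q|\le1$. Otherwise it has one of two types.
\begin{enumerate}[label=\roman*.]
\item If $Q$ lies in a single subcube $B_i$ and fits in a cube of side at most $|B|/a$, then the root has the single subtree $T_a(B',Q)$. Here $B'\subseteq B_i$ is a smallest closed cube containing $Q$.
\item Otherwise the root has the $2^d$ subtrees $T_a(B_i,Q\cap B_i)$.
\end{enumerate}
\end{definition}

The cube $B'$ may be selected by any constant-time rule from $B_i$ and the bounding box of $Q$. For $a=d=2$ this is the compressed quadtree of~\cite{HRSW}. For large $a$ it is an $a$-compressed quadtree in the sense of~\cite{LM}.

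The tree $T_a(B,P)$ has $O(n)$ nodes. Indeed, at most $n-1$ nodes have two or more non-empty children, and the child of a Type~i node is one of them. Moreover, at most $\log a$ Type~ii nodes with one non-empty child can follow each other.

\section{Quadtrees via Sorting in Cut Order}
\label{sec:cuts}

\emph{Rank space} is the grid $U_n=\{0,\dots,n-1\}^d$. For $k\in[d]$ and $j\in[n-1]$, the \emph{cut} $(k,j)$ separates the grid points with $x_k<j$, its lower side, from those with $x_k\ge j$. Cuts act on the points of $P$ through their ranks. A \emph{schedule} is a total order on the cuts, from earlier to later, in which two cuts can be compared in constant time.

\begin{definition}
For distinct $x,y\in U_n$, let $\first(x,y)$ be the earliest cut that separates them. The \emph{cut order} has $x\prec y$ if $x$ is on the lower side of $\first(x,y)$.
\end{definition}

If we record for each grid point its side of every cut, in the order of the schedule, then $\prec$ is the lexicographic order of these records. Hence it is a total order. By (T3), we can evaluate $\first$ and $\prec$ in constant time. In Section~\ref{sec:sort} we prove the following.

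\begin{theorem}
\label{thm:sort}
Let $P\subset U_n$ be a set of $n$ points, no two of which agree in any coordinate. For every schedule, we can sort $P$ in cut order deterministically in $O(n)$ time.
\end{theorem}

In this section we derive the quadtree from Theorem~\ref{thm:sort}.

\subsection{A schedule that reflects distances}

We give every cut a weight by building the one-dimensional fair split tree of Callahan and Kosaraju~\cite{CK} on each axis. Let $\xi_0\le\dots\le\xi_{n-1}$ be the $k$th coordinates. We process an index range $[i,j]$ with $i<j$ as follows, starting from $[0,n-1]$. If $\xi_i=\xi_j$, then all cuts $(k,h)$ with $i<h\le j$ get weight $0$. Otherwise let $\mu=(\xi_i+\xi_j)/2$, and let $h$ be the smallest index with $\xi_h\ge\mu$. The cut $(k,h)$ gets \emph{weight} $\xi_j-\xi_i$ and \emph{position} $\mu$, and we recurse on $[i,h-1]$ and $[h,j]$. This cut divides $P$ exactly as the hyperplane $x_k=\mu$ does.

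As in~\cite{BM,HRSW}, we find $h$ by exponential search from both ends. This gives the recurrence $f(n_1+n_2)\le f(n_1)+f(n_2)+O(1+\log\min(n_1,n_2))$, whose solution is linear~\cite[Appendix~A]{HRSW}. We schedule the cuts by decreasing weight, breaking ties by $(k,j)$. This only defines how to compare two cuts; we never sort all of them.

\head{The cut tree.}
For non-empty $Q\subseteq P$, define a binary tree $F(Q)$ whose leaves are the points of $Q$. If $|Q|>1$, its root holds the earliest cut that separates two points of $Q$, and its subtrees are the trees of the two sides. Let $F=F(P)$. Its leaves appear in cut order, and the lowest common ancestor of $p$ and $q$ holds $\first(p,q)$. So if $p_1\prec\dots\prec p_n$, then the internal nodes of $F$ form the Cartesian tree of the sequence $\first(p_i,p_{i+1})$. By Theorem~\ref{thm:sort} and (T3), we can build $F$ in $O(n)$ time.

The tree $F(Q)$ arises from $F$ by deleting the subtrees without points of $Q$ and contracting nodes with one child. We therefore regard its nodes as nodes of $F$. For an internal node $u$ of $F$, let $P_u$ be the set of leaves below it and $r_u$ the weight of its cut. Weights do not increase from parent to child.

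\begin{lemma}
\label{lem:packing}
\begin{enumerate}[label=(\alph*)]
\item The set $P_u$ has $\ell_\infty$-diameter at most $r_u$.
\item If $Q\subseteq P$ lies in a cube of side $2r>0$, then fewer than $6^d$ internal nodes $u$ of $F(Q)$ have $r_u\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p,q\in P_u$ differ by $\delta>0$ on some axis. The smallest processed range that contains both of their ranks is split by a cut that separates them and has weight at least $\delta$. So $\first(p,q)$ has weight at least $\delta$, and this cut is held by $u$ or a descendant of $u$.

(b) Two cuts of one axis with weight at least $r$ have positions at least $r/2$ apart. Indeed, the positions are the midpoints of two intervals of length at least $r$. Either these intervals have disjoint interiors, or one of them lies in a half of the other. Hence at most five such cuts per axis meet the cube, and they divide it into at most $6^d$ boxes. If $F(Q)$ has $g\ge1$ nodes of weight at least $r$, then removing them leaves $g+1$ subtrees. Any two of these are separated by one of those cuts, so $g+1\le6^d$.
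\end{proof}

\subsection{From the cut tree to the quadtree}

The cuts of $F$ are unrelated to the hyperplanes of the quadtree that we want. The next lemma shows that this does not matter. It is similar in purpose to the theorem of L\"offler and Mulzer on shifting a planar quadtree~\cite[Section~3.2]{LM}.

A \emph{halving process} maintains a partition of $P$, which initially has one part, and a closed box $R\supseteq Q$ for each part $Q$. Parts may be empty. At any time, a box may be replaced by a smaller box inside it that still contains its part. A \emph{halving} bisects a longest side of some box $R$, and replaces $(Q,R)$ by the two resulting parts and half boxes.

\begin{lemma}
\label{lem:halving}
Given $F$, we can execute any halving process with $M$ halvings online in $O(n+M)$ time, while maintaining the bounding box of every part.
\end{lemma}

\begin{proof}
We represent a part $Q$ by $F(Q)$, where each node stores the bounding box of the points of $Q$ below it. A node is \emph{crossed} by a hyperplane if these points lie on both sides, which we can test in constant time. We split the tree recursively. An uncrossed node goes to its side with its whole subtree. At a crossed node we split both subtrees. On each side we then join the two results under a copy of the node and recompute its bounding box; if one result is empty, we keep just the other. This yields the trees of the two new parts, in time proportional to one plus the number of crossed nodes.

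Call the length $\lambda$ of the bisected side the \emph{size} of a halving. The halvings form a binary tree, in which sizes do not increase downwards. By Lemma~\ref{lem:packing}(b), a halving of size $\lambda$ crosses $O(1)$ nodes with $r_u\ge\lambda/2$. These contribute $O(M)$ in total.

To count the other crossings, fix a node $u$ of $F$. Let $Z$ be the set of halvings of size greater than $2r_u$ that put two points of $P_u$ into different parts. The hyperplane of each member of $Z$ meets the bounding box of $P_u$. Suppose that a member of $Z$ has a descendant in $Z$ that uses the same axis, and let $\lambda'$ be the size of the descendant. Its box lies on one side of the first hyperplane, so the two hyperplanes are at least $\lambda'/2>r_u$ apart. This contradicts Lemma~\ref{lem:packing}(a). Every root-to-leaf path therefore has at most $d$ members of $Z$. Also, $Z$ is closed under lowest common ancestors. So $Z$ forms a binary tree with at most $d$ levels, and $|Z|<2^d$. Summing over $u$ gives $O(n)$.
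\end{proof}

\begin{theorem}
\label{thm:main}
Fix $d$ and $a\ge2$. Given a $d$-presorting of a set $P$ of $n$ points in a cube $B\subset\R^d$, we can construct the compressed quadtree $T_a(B,P)$ deterministically in $O(n)$ time and space on the Real RAM.
\end{theorem}

\begin{proof}
Build $F$ and follow Definition~\ref{def:quadtree} from the root down. The type of a node is determined by its cube and the bounding box of its points. A Type~i node replaces a box by a smaller one. A Type~ii node halves its cube along axis $1$, then both halves along axis $2$, and so on. These are $2^d-1$ halvings, each along a longest side. The quadtree has $O(n)$ nodes, so Lemma~\ref{lem:halving} gives the bound.
\end{proof}

\section{A Deterministic $O(n)$ Time Algorithm for the Cut Order}
\label{sec:sort}

We now prove Theorem~\ref{thm:sort}. From here on, points are given by their ranks and the schedule is arbitrary.

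\head{Groups.}
A \emph{group} is a subset of $P$. With $n$ fixed, let $S(m)$ be the time needed to sort all groups in a given family of disjoint groups, each of size at most $m$. Our goal is $S(n)=O(n)$. We always process all groups of a family simultaneously, so that they share tables and radix sorts. Every record in such a sort starts with the index of its group.

We only use $m=n$ and values $m\le n/\log n$ that tend to infinity with $n$. We may assume that all groups have exactly $m$ points. For $m=n$, just sort $P$. Otherwise, concatenate the groups and chop the result into blocks of $m$ points. Merge sort handles the incomplete last block in $O(m\log m)=O(n)$ time. Each original group meets at most two blocks, so once the blocks are sorted we recover the sorted groups in linear time.

Each group $G$ is given its own rank space $U_m$, by one scan of the $d$ sorted orders of $P$. Its cut $(k,j)$ stands for the earliest original cut of axis $k$ that separates the points of $G$ with ranks $j-1$ and $j$ on that axis. This changes neither $\first$ nor $\prec$ on $G$. We build the structures of (T3) for these cuts. Below, all notions refer to the rank space of one group, and $\ell=\lceil\log m\rceil$.

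\begin{lemma}
\label{lem:tiny}
If $m=(\log\log n)^{O(1)}$, then $S(m)=O(n)$.
\end{lemma}

\begin{proof}
A subset $Q$ of a group, written as a list of coordinates, has $O(m\ell)=o(\log n)$ bits. One table lookup gives the lowest and highest corners $x,y$ of its bounding box. If $|Q|>1$, then $\first(x,y)$ is the earliest cut that separates two points of $Q$. A second lookup splits $Q$ by this cut, and we recurse on both sides. A group needs $m-1$ such steps.
\end{proof}

\subsection{Cells, chains and labellings}

\head{Cells.}
Apply the cuts to $U_m$ in the order of the schedule, where each cut splits every current box that it crosses. The boxes that occur are the \emph{cells}. They form a binary tree $H$ whose leaves are all the grid points, in cut order. We never build $H$. The cuts of axis $k$ alone give a binary tree $H_k$ of intervals. This is a Cartesian tree, which we build in $O(m)$ time. At every moment, the cell containing $x$ is the product of the current intervals containing $x_1,\dots,x_d$.

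\head{Runs and chains.}
The \emph{scale} of an interval with $i$ elements is $\lceil\log i\rceil\in\{0,\dots,\ell\}$. At most one child of an interval has the same scale as the interval. So $H_k$ decomposes into maximal descending paths of constant scale, which we call \emph{runs}. Distinct runs of the same scale have disjoint top intervals.

The \emph{shape} of a cell is the vector of the scales of its sides. In the same way, $H$ decomposes into maximal descending paths of constant shape, which we call \emph{chains}. Distinct chains of the same shape have disjoint top cells. An \emph{exit} of a chain $\gamma$ is a cell that is not on $\gamma$ but whose parent is. Every exit is the top cell of another chain. Unless $\gamma$ is a leaf of $H$, its exits partition its top cell.

For each $k$, the $k$th sides of all cells on $\gamma$ belong to one run. These $d$ runs are the \emph{name} of $\gamma$, which has $O(\ell)$ bits. The \emph{anchor} $z_\gamma$ is the grid point whose $k$th coordinate is the smallest element of the bottom interval of the $k$th run. It lies in every cell whose sides belong to these runs. Hence distinct chains have distinct names.

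The top cell of $\gamma$ is the cell containing $z_\gamma$ just after the last of the $d$ top intervals has been created. So $x\ne z_\gamma$ lies in the top cell if and only if $\first(x,z_\gamma)$ is later than all cuts that create these intervals. Given the name of $\gamma$, we can test this in constant time.

\head{Rounding.}
Given a power of two $s$, let $\hat p$ be the grid point obtained by rounding each rank of $p$ down to a multiple of $s$. At most $s$ points of $G$ are rounded to the same grid point.

\begin{observation}
\label{obs:round}
For every box $C$, at most $ds$ points $p\in G$ have $p\in C$ and $\hat p\notin C$, and at most $ds$ have $\hat p\in C$ and $p\notin C$.
\end{observation}

\begin{proof}
In the first case, some coordinate of $p$ is among the $s$ values starting at the lower end of that side of $C$. In the second case, some coordinate is among the $s$ values following the upper end. Each value is taken by only one point.
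\end{proof}

\begin{definition}
An \emph{$(s,L)$-labelling} of $G$ gives each $p\in G$ the name of a chain $\gamma(p)$ such that:
\begin{enumerate}[label=(L\arabic*),leftmargin=*,noitemsep]
\item $\hat p$ lies in an exit of $\gamma(p)$;
\item only $O(m/(s\ell))$ distinct chains are used;
\item for every chain $\gamma$ and every exit $E$ of $\gamma$, at most $L$ points have $\gamma(p)=\gamma$ and $\hat p\in E$.
\end{enumerate}
\end{definition}

The labels of different points need not be consistent with each other in any further way.

\begin{lemma}
\label{lem:label}
Given $(s,L)$-labellings of all groups, we can sort all groups in time $O(n)+S(L+ds)+S(O(\ell^{2d+1}))$.
\end{lemma}

\begin{proof}
We divide each group into few lists, sort every list, and merge the lists.

\head{Forming the lists.}
Call $p$ \emph{stray} if it lies outside the top cell of $\gamma(p)$ or equals the anchor of $\gamma(p)$. By (L1) and Observation~\ref{obs:round}, each chain is the label of at most $ds+1$ stray points. By (L2) there are $O(m/\ell)$ stray points. They form one list, which merge sort handles in $O(m)$ time. We divide the other points into lists according to the shape of $\gamma(p)$ and the axis of the cut $c(p)=\first(p,z_{\gamma(p)})$. There are at most $K=d(\ell+1)^d+1$ lists in all.

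\head{Sorting the lists.}
Find the distinct labels by radix sort, and put their anchors in cut order by merge sort. By (L2) the merge sort takes $O(m)$ time per group. Consider a list with axis $k$. Its chains have the same shape, so their top cells are disjoint. Points with different labels therefore compare as their anchors do.

Call the points of the list that share both $\gamma(p)$ and $c(p)$ a \emph{part}. Consider two parts with the same label $\gamma$ and with cuts $c$ and $c'$, where $c$ is earlier. Both parts agree with $z_\gamma$ on all cuts before $c$. The cut $c$ separates the first part from $z_\gamma$, but not the second. So $\first(p,q)=c$ whenever $p$ is in the first part and $q$ is in the second. Since $c$ has axis $k$, the two parts are separated in the same way by $\prec$ and by the $k$th coordinate. Consequently, radix sorting the list by the position of the anchor and then by the $k$th coordinate makes each part consecutive, and puts the parts in the correct order.

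A part lies in one child of the cell that contains $z_\gamma$ just before its cut, namely the child without $z_\gamma$. This child is inside the top cell of $\gamma$ and is not on $\gamma$. Hence it is inside an exit $E$. The part has at most $L$ points with $\hat p\in E$ by (L3), and at most $ds$ others by Observation~\ref{obs:round}. We sort all parts of all groups in time $S(L+ds)$.

\head{Merging the lists.}
We use regular sampling~\cite{SS}. Take every $(K\ell)$th element of each sorted list, which gives at most $m/(K\ell)$ samples. Sort the samples by merge sort, and locate each sample in each list by binary search. This takes $O(m)$ time. Between two consecutive samples, and before the first or after the last, each list has fewer than $K\ell$ elements. It remains to sort disjoint sets of size at most $K^2\ell=O(\ell^{2d+1})$.
\end{proof}

\subsection{Labelling small groups}

Both of our labelling algorithms use two subroutines.

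\head{Timetables.}
Suppose that $\ell^2\le s\le m$. Let $k\in[d]$, and let $x<m$ be a non-negative multiple of $s$. The path from the root of $H_k$ to the leaf $x$ meets at most $\ell+1$ runs. The \emph{timetable} of $(k,x)$ lists these runs and, for each run but the first, the cut that creates its top interval. We find it in $O(\ell)$ time, by repeatedly jumping to the parent of the top of the current run.

Together the timetables contain $O(m\ell/s)$ cuts, so we can sort these by the schedule in $O(m\ell^2/s)=O(m)$ time. The \emph{time} of such a cut is its rank among the distinct cuts in this list. It is an integer of $O(\ell)$ bits, and we store it in the timetables in place of the cut.

\begin{lemma}
\label{lem:prefix}
Given $t\ge1$ and $O(n)$ bit strings of a common length $O(\log n)$, we can find in $O(n)$ time a prefix of each string with the following properties. The prefix is empty or is shared by more than $t$ of the strings, and every longer prefix is shared by at most $2t$ of them.
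\end{lemma}

\begin{proof}
Radix sort the strings. Compare the $j$th string with those in positions $j-t$ and $j+t$, where these exist, and return the longer common prefix. A still longer prefix can be shared only by strings strictly between these positions.
\end{proof}

\begin{lemma}
\label{lem:small}
If $\log m=o(\sqrt{\log n})$, then $S(m)\le O(n)+2S((\log m)^{O(1)})$.
\end{lemma}

\begin{proof}
Let $s$ be the smallest power of two with $s\ge\ell^2$, and let $t=s\ell(\ell+1)^d$. As $m$ is large, $2t<m$. The \emph{itinerary} of $p$ lists the names of the chains on the path from the root of $H$ to $\hat p$. We pad it to $d\ell+1$ entries by repeating the last name. It is obtained by merging the timetables of $(1,\hat p_1),\dots,(d,\hat p_d)$ by time. These have $O(\ell^2)=o(\log n)$ bits, so one table lookup suffices.

Apply Lemma~\ref{lem:prefix} to the strings that consist of a group index followed by an itinerary. Let $\gamma(p)$ be the last chain whose name lies completely within the prefix returned for $p$. It exists, because all $m>2t$ strings of the group share the root chain.

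The top cell of $\gamma(p)$ contains $\hat q$ for more than $t\ge s$ points $q\in G$. So $\gamma(p)$ is not a leaf, which gives (L1). It also follows that at most $m/t$ chains of each shape are used. This is at most $m/(s\ell)$ chains in total, which gives (L2). Finally, let $E$ be an exit of $\gamma$. All points with $\hat p\in E$ have the same itinerary up to and including the chain that starts at $E$. If one of them has label $\gamma$, then this common prefix is longer than the one returned for that point. So (L3) holds with $L=2t$, and Lemma~\ref{lem:label} applies.
\end{proof}

\subsection{Labelling large groups}
\label{sub:large}

In a large group, an itinerary does not fit into $O(\log n)$ bits. We therefore look only at a few scales, and compute only one entry of the itinerary. Let
\[
\Delta=\lceil\ell^{2/3}\rceil,\qquad \kappa=\lceil\ell/\Delta\rceil,\qquad s=2^\Delta,\qquad W_i=2^{(\kappa-i)\Delta}\quad(0\le i\le\kappa).
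\]
Then $\kappa=O(\ell^{1/3})$, $W_0\ge m>W_1$ and $W_\kappa=1$.

\head{Keys and staircases.}
Consider the timetable of $(k,x)$ and an index $i\in[\kappa]$. There is a unique cut after which the interval containing $x$ has at most $W_i$ elements for the first time. This cut lowers the scale of the interval, so it appears in the timetable. The \emph{key} $\tau_i(k,x)$ is the time of this cut followed by the number $i$. We write all keys with the same number $O(\ell)$ of bits. Note that $\tau_1(k,x)<\dots<\tau_\kappa(k,x)$, and that keys of different axes are distinct. The keys of a point $p$ are the $d\kappa$ keys $\tau_i(k,\hat p_k)$.

A \emph{staircase} is a sequence of vectors from $(0,\dots,0)$ to $(\kappa,\dots,\kappa)$ in which each step adds one to one coordinate. We encode it as a word of $d\kappa$ letters from $[d]$. The \emph{true staircase} of $p$ reads the keys of $p$ in increasing order, and increments coordinate $k$ for each key of axis $k$.

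For $\bu\in\{0,\dots,\kappa\}^d$, a \emph{$\bu$-box} is a box $\prod_k[j_kW_{u_k},(j_k+1)W_{u_k})$ with integers $j_k\ge0$. Given a threshold $t$, a $\bu$-box is \emph{heavy} if $\bu=\mathbf 0$ or if it contains $\hat q$ for more than $t$ points $q\in G$. Section~\ref{sec:search} proves the following, without computing the true staircases.

\begin{theorem}
\label{thm:search}
Let $s\le t\le m$. In $O(n)$ total time, we can find for every point $p$ of every group a step from $\bu(p)$ to $\bv(p)$ of its true staircase, such that in each group:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the $\bu(p)$-box containing $\hat p$ is heavy;
\item for every $\bv$ and every $\bv$-box $D$, at most $2^{O(\kappa)}t$ points have $\bv(p)=\bv$ and $\hat p\in D$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:large}
$S(m)\le O(n)+2S\bigl(2^{O(\log^{2/3}m)}\bigr)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:search} with
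\[
t=s\ell\,(\kappa+1)^d(\ell+1)^d(2^\Delta+2)^d=2^{O(\Delta)},
\]
which is at most $m$ because $m$ is large. Fix a point $p$, write $\bu=\bu(p)$ and $\bv=\bv(p)$, and let $c$ be the cut of the key that causes this step. Let $C(p)$ and $E(p)$ be the cells containing $\hat p$ just before and just after $c$. We label $p$ with the chain $\gamma(p)$ of $C(p)$. The $k$th run in its name is the last run in the timetable of $(k,\hat p_k)$ that is entered before $c$. So one batch of rank queries (T2) yields all labels.

The cut $c$ lowers the scale of one side of $C(p)$. Hence $E(p)$ is an exit of $\gamma(p)$, which gives (L1). For every axis $k$, the cut of the key $\tau_{u_k+1}(k,\hat p_k)$ is not earlier than $c$, and the cut of $\tau_{v_k}(k,\hat p_k)$ is not later than $c$. Writing $|C(p)_k|$ for the number of elements in the $k$th side, we obtain
\begin{equation}
\label{eq:sides}
|C(p)_k|\ge W_{u_k}/2^\Delta\qquad\text{and}\qquad |E(p)_k|\le W_{v_k}.
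\end{equation}
If $u_k=\kappa$ or $v_k=0$, so that the key in question does not exist, the respective inequality is trivial.

For (L2), fix a vector $\bu$, a heavy $\bu$-box $D$ and a shape. Consider the points with $\bu(p)=\bu$ and $\hat p\in D$ whose label has this shape. The $k$th run of such a label has a prescribed scale. Its top interval meets the $k$th side of $D$ and, by \eqref{eq:sides}, has at least $W_{u_k}/2^\Delta$ elements. Top intervals of runs of one scale are disjoint, so there are at most $2^\Delta+2$ such runs. For each $\bu$ there are at most $m/t$ heavy $\bu$-boxes. By Theorem~\ref{thm:search}(a), the number of chains used is therefore at most
\[
(\kappa+1)^d\cdot\frac mt\cdot(\ell+1)^d\cdot(2^\Delta+2)^d=\frac m{s\ell}.
\]

For (L3), fix a chain $\gamma$, an exit $E$ of $\gamma$ and a vector $\bv$. If some point has $\gamma(p)=\gamma$, $\hat p\in E$ and $\bv(p)=\bv$, then $E=E(p)$. By \eqref{eq:sides}, $E$ then meets at most $2^d$ of the $\bv$-boxes. By Theorem~\ref{thm:search}(b), there are at most $2^d\,2^{O(\kappa)}t$ such points. Summing over $\bv$ gives (L3) with $L=2^{O(\Delta)}$. Lemma~\ref{lem:label} completes the proof.
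\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
Apply Lemma~\ref{lem:large} twice and then Lemma~\ref{lem:small} twice. The bound on the group size decreases as follows:
\[
n\;\longrightarrow\;2^{O(\log^{2/3}n)}\;\longrightarrow\;2^{O(\log^{4/9}n)}\;\longrightarrow\;(\log n)^{O(1)}\;\longrightarrow\;(\log\log n)^{O(1)}.
\]
Lemma~\ref{lem:small} is applicable because $4/9<1/2$. Thus $S(n)\le O(n)+16\,S((\log\log n)^{O(1)})$, which is $O(n)$ by Lemma~\ref{lem:tiny}.
\end{proof}

\section{Searching a Staircase in Constant Time per Point}
\label{sec:search}

It remains to prove Theorem~\ref{thm:search}. We keep the notation of Section~\ref{sub:large}. We first show that searching is easy on a staircase that is given explicitly.

\head{Probes.}
In a \emph{probe}, every point submits a staircase of its choice, not necessarily its true one. In return, a non-empty proper initial segment of this staircase is \emph{accepted} for the point, and the remaining vectors are \emph{rejected}.

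\begin{lemma}
\label{lem:probe}
We can answer a probe in $O(n)$ time such that the following holds in each group. If $\bu$ is accepted for $p$, then the $\bu$-box containing $\hat p$ is heavy. For every $\bv$ and every $\bv$-box $D$, the vector $\bv$ is rejected for at most $2t\,d^{d\kappa}$ points with $\hat p\in D$.
\end{lemma}

\begin{proof}
Write each coordinate of $\hat p$ with $\kappa$ digits of $\Delta$ bits. If $p$ submits $\sigma$, form a string that consists of the group index, the word $\sigma$, and the $d\kappa$ digits interleaved according to $\sigma$. That is, each letter $k$ of $\sigma$ contributes the most significant unused digit of $\hat p_k$.

We can form this string in constant time. For each $\sigma$, each axis, and each value of the upper or lower half of the bits of a coordinate, we tabulate the contribution of that half to the interleaved number. The table has $2^{O(\kappa)}2^{\kappa\Delta/2}=m^{1/2+o(1)}$ entries, and we add up $2d$ of them.

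Apply Lemma~\ref{lem:prefix}. Accept the vector reached after $i$ steps of $\sigma$ if $i=0$ or if the returned prefix includes the first $i$ digits. Let $\bv$ be this vector. Two points of one group that both submit $\sigma$ agree in their first $i$ digits exactly when their rounded points lie in the same $\bv$-box. So accepted vectors have heavy boxes. The last vector is rejected, since at most $s\le t$ points share a rounded point. If $\bv$ is rejected for a point that submits $\sigma$ and has $\hat p\in D$, then at most $2t$ points of the group submit $\sigma$ and have $\hat p\in D$. There are at most $d^{d\kappa}$ choices of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
We describe the search for one point $p$. All points run it in parallel, and a point that has no use for a probe submits an arbitrary staircase. We maintain the following.

\begin{invariant}
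\label{inv:window}
The point has a \emph{window} $(\bu,\bv)$ of two vectors on its true staircase, with $\bu$ strictly before $\bv$. The vector $\bu$ has been accepted for $p$ in some probe, and $\bv$ has been rejected for $p$ in some probe.
\end{invariant}

After one arbitrary probe, the whole staircase is a valid window. We will shrink the window to a single step with at most $2d$ further probes. Lemma~\ref{lem:probe} then gives (a), and it gives (b) with the bound $(2d+1)\cdot2t\,d^{d\kappa}$.

The \emph{active keys} are those in the sets $Y_k=\{\tau_i(k,\hat p_k):u_k<i\le v_k\}$. Axis $k$ is \emph{active} if $Y_k\ne\emptyset$. We work in rounds of two probes. Each round either finishes the search or reduces the number of active axes, so $d$ rounds suffice.

\head{Guessing the order.}
Let $J(k,x)$ be the set of bit positions at which two consecutive keys $\tau_i(k,x)$ and $\tau_{i+1}(k,x)$ first differ. Since these keys are sorted, $J(k,x)$ contains the first differing position of any two of them. Let $J=\bigcup_kJ(k,\hat p_k)$, so that $|J|<d\kappa$. As in a fusion tree~\cite{FW}, the \emph{sketch} of a key consists of its bits at the positions in $J$. If two keys first differ at a position in $J$, then their sketches compare as the keys do. This applies in particular to any two keys of $p$ on the same axis.

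Order the active keys by sketch, breaking ties by axis. This \emph{guessed order} is correct within each $Y_k$, and it defines a path from $\bu$ to $\bv$. Extend the path to a staircase and submit it to a probe. For $\bu$ and $\bv$ themselves we keep the earlier answers. There is then an active key $y^*$ such that all vectors of the path before the step of $y^*$ have been accepted, and all vectors after it have been rejected. If only one axis is active, then the path lies on the true staircase. In this case we return the step of $y^*$ and are done.

\head{Where the guess is right.}
For a bit string $\beta$, let $Y[\beta]$ be the set of active keys with prefix $\beta$. Call $\beta$ \emph{reliable} if every active key outside $Y[\beta]$ first differs from $\beta$ at a position in $J$.

Suppose that $\beta$ is a reliable prefix of $y^*$. Then the guessed order correctly compares each key in $Y[\beta]$ with each active key outside it. So $Y[\beta]$ is consecutive in both the guessed and the true order, and it is preceded by the same set of keys in both. The vectors just before and just after $Y[\beta]$ are therefore the same on the guessed path and on the true staircase. Since $y^*\in Y[\beta]$, the first has been accepted and the second rejected. Thus they form a valid window, whose active keys are $Y[\beta]$.

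Now suppose that at least two axes are active. Let $\beta$ be the longest prefix of $y^*$ such that $Y[\beta]$ contains a key of every active axis. Keys of different axes are distinct, so $\beta$ is a proper prefix. It is reliable. Indeed, take $y\in Y_k\setminus Y[\beta]$ and some $y'\in Y_k\cap Y[\beta]$. Then $y$ first differs from $\beta$ where it first differs from $y'$, and this position is in $J(k,\hat p_k)$.

\head{Eliminating an axis.}
Let $e$ be the bit of $y^*$ that follows $\beta$, and let $\bar e=1-e$. By the choice of $\beta$, the set $Y[\beta e]$ misses an active axis. There are two cases.
\begin{enumerate}
\item \emph{The set $Y[\beta\bar e]$ contains a key of every active axis.} Then it contains a key on the axis of $y^*$, so the position following $\beta$ is in $J$. Hence $\beta e$ is a reliable prefix of $y^*$, and we pass to the window of $Y[\beta e]$.
\item \emph{Otherwise,} both $Y[\beta0]$ and $Y[\beta1]$ miss an active axis. Both are non-empty, because their union misses none. Let $(\bu',\bv')$ be the window of $Y[\beta]$. Let $\bw$ be the vector of the true staircase that follows $Y[\beta0]$ and precedes $Y[\beta1]$. Submit any staircase through $\bw$ to the second probe. If $\bw$ is accepted, pass to $(\bw,\bv')$. If it is rejected, pass to $(\bu',\bw)$.
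\end{enumerate}
In both cases Invariant~\ref{inv:window} is maintained and fewer axes are active.

\head{Running time.}
We encode $J$ as the concatenation of the $d$ lists $J(k,\hat p_k)$, using $O(\kappa\log\ell)$ bits. For every timetable $(k,x)$ and every possible encoding, we precompute the sketches of the $\kappa$ keys of $(k,x)$, packed into $O(\kappa^2)$ bits. Per group this takes time
\[
O(m/s)\cdot2^{O(\kappa\log\ell)}\cdot\ell^{O(1)}=O(m),
\]
because $s=2^\Delta$ and $\kappa\log\ell=o(\Delta)$. A point can then fetch all of its sketches with $d$ lookups. Together with the window, they occupy $O(\kappa^2)=o(\log n)$ bits. So by (T1) we obtain in constant time the staircase to submit and, from the answer of the probe, the axis and index of $y^*$. A staircase through $\bw$ is found in the same way.

The longest prefix that $y^*$ shares with a key of $Y_k$ is attained by $y^*$ itself or by its predecessor or successor in $Y_k$. The string $\beta$ is the shortest of these prefixes over the active axes. The vectors $\bu'$, $\bw$ and $\bv'$ are found by counting, on each axis, the keys below the ends of the key ranges with prefixes $\beta0$ and $\beta1$, and clamping the counts to $[u_k,v_k]$. These vectors also tell us which case applies. All of this needs $O(1)$ rank queries per point on the key sets of the timetables, which we answer in batches by (T2). Each round therefore takes $O(n)$ time.
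\end{proof}

\section{Consequences for the Presort Hierarchy}
\label{sec:consequences}

\subsection{Proximity structures}

\begin{corollary}
\label{cor:planar}
Given a $2$-presorting of $n$ planar points in general position, we can construct their EMST, Delaunay triangulation and Voronoi diagram deterministically in $O(n)$ time.
\end{corollary}

\begin{proof}
For a sufficiently large constant $a$, L\"offler and Mulzer~\cite{LM} compute the EMST and the Delaunay triangulation from an $a$-compressed quadtree in deterministic linear time. Theorem~\ref{thm:main} supplies this quadtree. General position is needed only because it is assumed in~\cite{LM}.
\end{proof}

The maximum empty circle problem, which~\cite{HRSW} reduce to the Voronoi diagram in linear time, inherits this bound.

\begin{corollary}
\label{cor:wspd}
Given a $d$-presorting of $n$ points in $\R^d$, we can construct their fair split tree, a well-separated pair decomposition for any constant separation, and their nearest-neighbour graph deterministically in $O(n)$ time.
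\end{corollary}

\begin{proof}
The fair split tree repeatedly bisects a longest side of the bounding box of the current set. This is a halving process with $n-1$ halvings, so Lemma~\ref{lem:halving} applies. Callahan and Kosaraju~\cite{CK} obtain the other two structures from this tree in linear time.
\end{proof}

\subsection{Other directions}

\begin{theorem}
\label{thm:directions}
Theorem~\ref{thm:main} and Corollaries~\ref{cor:planar} and~\ref{cor:wspd} remain true if the points are presorted along any $d$ fixed linearly independent directions.
\end{theorem}

\begin{proof}
Let $A$ be the matrix whose rows are the directions. Choose a constant $\alpha\ge1$ such that $\|x\|_\infty/\alpha\le\|Ax\|_\infty\le\alpha\|x\|_\infty$ for all $x$. The input is a $d$-presorting of $AP$. Build the cut tree of $AP$, regard its leaves as points of $P$, and multiply all weights by $\alpha$. Lemma~\ref{lem:packing}(a) then holds for $P$.

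If $Q$ lies in a cube of side $2r$, then $AQ$ lies in a cube of side $2\alpha r$. Cuts of one axis whose new weight is at least $r$ are at least $r/(2\alpha)$ apart. So Lemma~\ref{lem:packing}(b) holds with $(4\alpha^2+2)^d$ in place of $6^d$. The proof of Lemma~\ref{lem:halving} uses no other geometric property of $F$.
\end{proof}

\subsection{KD-trees}

A KD-tree splits its point set at the median rank, cycling through the axes. Its splits are not halvings, so Lemma~\ref{lem:halving} does not apply. A direct recursion on a coarse grid, in the style of~\cite{ABR}, still improves the expected $O(n\sqrt{\log n})$ bound of~\cite{HRSW}.

\begin{theorem}
\label{thm:kd}
Given a $d$-presorting of $n$ points, we can construct their KD-tree deterministically in $O(n\log\log n)$ time.
\end{theorem}

\begin{proof}
Consider a subproblem of $m$ presorted points in their own rank space. Let $h=\lfloor(\log m)/(d+1)\rfloor$ and $r=2^h$. If $h=0$, the subproblem has constant size. Otherwise, divide each axis into at most $r$ slabs of at most $\lceil m/r\rceil$ ranks, and bucket the points into the at most $r^d$ grid boxes.

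Each node of the KD-tree holds the points in some box $R$. Such a point lies either in one of the at most $2d$ slabs that contain a facet of $R$, or in a grid box inside $R$ that avoids these slabs. We scan these slabs and the sizes of the buckets. In $O(r^d+m/r)$ time this tells us how many points of $R$ lie in each slab of the splitting axis. Scanning one more slab in sorted order then gives the median.

The top $h$ levels have fewer than $r$ nodes, so they take $O(r^{d+1}+m)=O(m)$ time. Within the same bound, we list the points of each of the $r$ remaining boxes in the same way, and distribute the sorted orders among them. The new subproblems have size $O(m^{d/(d+1)})$. Hence the recursion has depth $O(\log\log n)$, and each of its levels takes $O(n)$ time.
\end{proof}

\section{Conclusion and Open Problems}

Once the coordinates are sorted, quadtrees and planar proximity structures need only linear additional time, and no randomness. This is optimal, and it settles the three problems posed in~\cite{HRSW}.

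Our algorithm relies on integer addressing, for tables and for radix sort. The reductions of~\cite{LM} work on a pointer machine, and it would be interesting to know whether Theorem~\ref{thm:main} holds there too. We also do not know whether a KD-tree can be built from a presorting in linear time. Our search exploits the fact that all cells obey one common schedule, and median splits do not appear to have this property.

\appendix
\section{Further related work}
\label{app:related}

Building a quadtree by sorting in Morton order is a known approach when the bits of the coordinates are accessible; see Bern, Eppstein and Teng~\cite{BET}. Chan~\cite{Chan} uses it to compute well-separated pair decompositions in linear time for polynomially bounded spread. Buchin and Mulzer~\cite{BM} use it to reduce Delaunay triangulations of integer points to integer sorting. These methods do not apply to arbitrary real coordinates without a floor function. Nor can they simply be run on the ranks, because ranks do not preserve distances. The schedule of Section~\ref{sec:cuts} retains the metric information that the ranks lose.

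Packing subproblems of size about $2^{\sqrt{\log n}}$ into words, as we do in Lemma~\ref{lem:small}, is familiar from offline orthogonal range searching and point location~\cite{CLP}. De Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR} survey how quadtree compression depends on the model of computation, and give a dynamic quadtree for the Real RAM with logarithmic update time. Cabello, Chan and Giannopoulos~\cite{CCG} speed up Delaunay triangulations with a different kind of side information, namely a predicted triangulation.

\end{document}
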